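# A short proof of the Cui–Liu theorems on fusion and braiding of Zhu algebra modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui and Liu identified the bottom degree of the Huang–Lepowsky tensor product with an explicit quotient of the ordinary tensor product, and computed the braiding on it. They assume that the category of $C_1$-cofinite modules is semisimple and contains the generalized Verma modules of finite-dimensional Zhu algebra modules. We give a short proof from the definitions. The main step uses the cutoff functions $(1-(w/z)^r)^r$ to transfer the Jacobi identity from one tensor factor to a completion of the tensor product. The Verma module hypothesis is not needed. Neither is semisimplicity, if the bottom degree is read as a quotient.

## 1. Introduction

**Known results.** Let $V$ be a vertex operator algebra of CFT type. Let $\mathcal C_1(V)$ be its category of $C_1$-cofinite grading-restricted generalized modules. Huang [H] proved that this is a braided tensor category. For strongly rational $V$, Liu [L] identified the bottom degree of $M^1\boxtimes M^2$ with a quotient $M^1\odot M^2$ of $M^1\otimes_{\mathbb C}M^2$. Cui and Liu [CL, Theorems A and B] extended this, and found an explicit formula for the braiding, under two hypotheses:

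* **(H1)** $\mathcal C_1(V)$ is semisimple.
* **(H2)** $\mathcal C_1(V)$ contains the generalized Verma module $\Phi(S)$ of every finite-dimensional module $S$ over the Zhu algebra $A(V)$.

Their proof of Theorem A is a Yoneda argument with four substantial inputs:

1. the extension of restricted conformal blocks to generalized Verma modules ([L, Theorem 5.5], [GLZ]);
2. the construction of the $A(V)$-action on $M^1\odot M^2$ [L, Theorem 4.8];
3. the existence of tensor products in $\mathcal C_1(V)$ [H];
4. an equivalence of $\mathcal C_1(V)$ with finite-dimensional $A(V)$-modules, and its compatibility with contragredients.

Their Theorem B is obtained by translating and then parallel-transporting conformal blocks.

**What is new.** We prove both theorems, and the comparison with the Huang–Lepowsky–Zhang braiding, without any of these four inputs. We show directly that a completion of $M^1\otimes M^2$ is the completed tensor product module. Theorem A is then read off from the first step of its filtration. Theorem B is the substitution $z\mapsto 1-z$. The only external facts used are basic properties of Zhu's algebra and of contragredients, recalled in §2 and §5.

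The result is also stronger. The statements of Cui and Liu hold under (H1) alone, and a quotient version holds for every $V$ of CFT type.

**Sources of the ideas.** The completion goes back to Kazhdan and Lusztig [KL] for affine Lie algebras. L. Zhang [Zha] identified their product with the vertex-algebraic one. Tsuchiya and Wood [TW, §2.3] describe the completion for $C_2$-cofinite $V$. They state there, without proof, that it gives a $V$-module with bottom quotient $M^1\odot M^2$. Lemma 1 is Nahm's spanning argument [N], and the $C_1$-cofiniteness of fusion products is due to Miyamoto [M]; see also [H].

The difficult point in such constructions is the Jacobi identity. On the dual space it is the content of [HLZ, Part IV, Theorems 5.44 and 5.45], whose proofs take about ten pages. Gui and Zhang [GZ] obtain it by propagation of conformal blocks. We use neither result and prove the identity in three paragraphs (Lemma 2). Our cutoff is a variant of a device of Li [Li], who removes the singularity at $w$ by multiplying by a power of $z-w$.

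## 2. Definitions and statement

### Modules

Let $V=\mathbb C\mathbf 1\oplus V_+$, where $V_+=\bigoplus_{n\ge1}V_n$ and $\dim V_n<\infty$. The conformal vector is $\omega$. Elements $a,b\in V$ are taken homogeneous, of weights $|a|,|b|$.

A *module* is a weak $V$-module $N=\bigoplus_{h\in\mathbb C}N_{[h]}$ whose generalized $L(0)$-eigenspaces $N_{[h]}$ are finite-dimensional and vanish for $\operatorname{Re}h\ll0$. It belongs to $\mathcal C_1(V)$ if $C_1(N)=\sum_{a\in V_+}a_{(-1)}N$ has finite codimension. We give $\overline N=\prod_hN_{[h]}$ the product of the discrete topologies. Modes extend continuously to $\overline N$, and a module map $g$ has a continuous extension $\bar g$.

For $\phi=\sum\phi_nt^n\in\mathbb C((t))$, put $a(\phi)=\sum\phi_na_{(n)}$. In Borcherds' form, the Jacobi identity says that for $l\in\mathbb Z$ and $f,g\in\mathbb C[t^{\pm1}]$,

$$
\sum_{j\ge0}\Big\{(-1)^j\binom lj\Big(a(t^{l-j}f)\,b(t^jg)-(-1)^l\,b(t^{l-j}g)\,a(t^jf)\Big)-\frac1{j!}(a_{(l+j)}b)(f^{(j)}g)\Big\}=0. \tag{1}
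$$

The mode $a_{(n)}$ changes weights by $|a|-1-n$. Let $\Omega(N)$ be the common kernel of the modes that lower weight. Let $N^+$ be the sum of the images of the modes that raise weight. Define the *bottom quotient*

$$\mathsf B(N)=N/N^+ .$$

For $N\in\mathcal C_1(V)$ it is graded and finite-dimensional, since $C_1(N)\subseteq N^+$. So the quotient map extends to a continuous map $q:\overline N\to\mathsf B(N)$, where finite-dimensional spaces are discrete.

By [Zhu, DLM], the assignment $[a]\mapsto o(a)=a_{(|a|-1)}$ makes $\Omega(N)$ a left $A(V)$-module. Moreover $[\omega]$ is central, and $\theta=e^{L(1)}(-1)^{L(0)}$ induces an anti-involution of $A(V)$. The definition of the contragredient module $N'$ [FHL] gives $\mathsf B(N)^*=\Omega(N')$, with $o(a)$ transposed to $o(\theta a)$. Hence the operators $o(a)$ also make $\mathsf B(N)$ a left $A(V)$-module.

### Currents

Fix $M^1,M^2\in\mathcal C_1(V)$ and $w\in\mathbb C^\times$. Put

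$$X=M^1\otimes_{\mathbb C}M^2,\qquad \mathcal O=\mathbb C[z,z^{-1},(z-w)^{-1}].$$

For $f\in\mathcal O$, let $\sum_nf_nz^n$ be its expansion at $\infty$. Let $\deg f$ be the largest $n$ with $f_n\neq0$, and set $\deg0=-\infty$. The *current* $a[f]$ is the operator

$$a[f]=a\big(f(w+t)\big)\otimes1+1\otimes a\big(f(t)\big)$$

on $X$, where both functions are expanded at $t=0$. Its *level* is $|a|-1-\deg f$. The commutator, derivative and vacuum formulas in $M^1$ and $M^2$ give

$$
\big[a[f],b[g]\big]=\sum_{j\ge0}\frac1{j!}(a_{(j)}b)[f^{(j)}g],\qquad (L(-1)a)[f]=-a[f'],\qquad \mathbf 1[z^n]=\delta_{n,-1}. \tag{2}
$$

The contracted product of [L, CL] is

$$M^1\odot_wM^2=X\Big/\sum_{\text{level of }a[f]\,\ge\,1}a[f]X .$$

The class of $u\otimes v$ is written $u\odot_wv$.

A *$P(w)$-intertwining map* into a module $N$ is a linear map $F:X\to\overline N$ such that

$$
F(a[f]x)=\sum_nf_n\,a_{(n)}F(x)\qquad(a\in V,\ f\in\mathcal O,\ x\in X). \tag{3}
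$$

For $f=z^m(z-w)^l$, these equations are exactly the coefficients of the Jacobi identity in the usual definition [HLZ, Part III].

A *$P(w)$-tensor product* is a module $M^1\boxtimes_wM^2\in\mathcal C_1(V)$ with a universal intertwining map $u\otimes v\mapsto u\boxtimes_wv$. That is, every intertwining map into an object of $\mathcal C_1(V)$ is its composite with $\bar g$ for a unique module map $g$. We omit the subscript $w$ when $w=1$.

The Huang–Lepowsky–Zhang braiding $c:M^1\boxtimes M^2\to M^2\boxtimes M^1$ is characterized by $\bar c(u\boxtimes v)=e^{L(-1)}\mathcal Y(v,e^{\pi i})u$ [HLZ, Part VIII, §12.2]. Here $\mathcal Y(v,x)u=x^{L(0)}(x^{-L(0)}v\boxtimes x^{-L(0)}u)$ is the intertwining operator associated with $\boxtimes$. Thus

$$
\bar c(u\boxtimes v)=e^{L(-1)}e^{\pi iL(0)}\big(e^{-\pi iL(0)}v\boxtimes e^{-\pi iL(0)}u\big). \tag{4}
$$

### The theorem

**Theorem.** *Let $V$ be any vertex operator algebra of CFT type, let $M^1,M^2\in\mathcal C_1(V)$, and let $w\in\mathbb C^\times$.*

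**(A)** *The tensor product $M^1\boxtimes_wM^2$ exists. The space $M^1\odot_wM^2$ is a finite-dimensional left $A(V)$-module on which $[a]$ acts by $a[z^{|a|-1}]$. The map*

$$\eta_w:M^1\odot_wM^2\to\mathsf B(M^1\boxtimes_wM^2),\qquad u\odot_wv\mapsto q(u\boxtimes_wv),$$

*is a well-defined isomorphism of $A(V)$-modules, natural in $M^1$ and $M^2$.*

**(B)** *There are natural isomorphisms of $A(V)$-modules $R_\pm^{M^2,M^1}:M^2\odot M^1\to M^1\odot M^2$ given by*

$$R^{M^2,M^1}_\pm(v\odot u)=e^{\mp\pi i[\omega]}\big(e^{\pm\pi iL(0)}u\odot e^{\pm\pi iL(0)}v\big).$$

*The inverse of $R_\pm^{M^2,M^1}$ is $R_\mp^{M^1,M^2}$.*

**(C)** *We have $\mathsf B(c)\circ\eta_1=\eta_1\circ R_-^{M^1,M^2}$.*

Under (H1), $\mathsf B$ is $\Omega$ and $q$ is the projection onto the bottom degree (§5). The theorem then gives exactly the statements of [CL].

## 3. The completion

Define the level of a product of currents to be the sum of the levels of its factors. The empty product has level $0$. Let $X_k$ be the sum of the subspaces $PX$, where $P$ runs over products of level at least $k$. This is a decreasing filtration, with $X_k=X$ for $k\le0$. A product of level $d$ maps $X_k$ into $X_{k+d}$.

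The first step of the filtration is the contracted product:

$$
X/X_1=M^1\odot_wM^2. \tag{5}
$$

Indeed, a product of positive level has a factor of positive level. Commute that factor to the far left. By (2), the extra terms are shorter products whose level is no smaller. Now induct on the length.

Choose finite-dimensional graded complements $T^i$ to $C_1(M^i)$, and put $T=T^1\otimes T^2$.

**Lemma 1.** *We have*

$$
X=T+\sum_{a\in V_+}\big(a[z^{-1}]X+a[(z-w)^{-1}]X\big), \tag{6}
$$

*and every $X/X_k$ is finite-dimensional.*

*Proof.* The space $X$ is spanned by $T$ and the homogeneous tensors $a_{(-1)}u\otimes v$ and $u\otimes a_{(-1)}v$ with $a\in V_+$. These differ from $a[(z-w)^{-1}](u\otimes v)$ and $a[z^{-1}](u\otimes v)$, respectively, by combinations of $u\otimes a_{(j)}v$ and $a_{(j)}u\otimes v$ with $j\ge0$. The latter tensors have total weight smaller by $j+1$. Real parts of weights are bounded below, so (6) follows by induction.

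The currents in (6) have level $|a|\ge1$. They therefore induce maps $X/X_{k-1}\to X/X_k$, which vanish if $|a|\ge k$. Since $T$ and $\bigoplus_{n<k}V_n$ are finite-dimensional, induction on $k$ gives the second claim. ∎

Let $\widehat X=\varprojlim X/X_k$, with the inverse limit topology and projections $p_k:\widehat X\to X/X_k$. The canonical map $\iota:X\to\widehat X$ has dense image. Currents extend continuously to $\widehat X$, and $p_kP=0$ for every product $P$ of level at least $k$. The tails of the expansion of $f\in\mathcal O$ at $\infty$ lie in $\mathcal O$ and have degree tending to $-\infty$. Hence

$$
a[f]=\sum_nf_n\,a[z^n]\quad\text{on }\widehat X. \tag{7}
$$

**Lemma 2.** *The operators $a_{(n)}:=a[z^n]$ on $\widehat X$ satisfy the Jacobi identity (1).*

*Proof.* Fix $a,b,l$. For $f,g\in\mathbb C[z^{\pm1}]$, consider

$$
J(f,g)=\sum_{j\ge0}\Big\{(-1)^j\binom lj\Big(a[z^{l-j}f]\,b[z^jg]-(-1)^l\,b[z^{l-j}g]\,a[z^jf]\Big)-\frac1{j!}(a_{(l+j)}b)[f^{(j)}g]\Big\}.
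$$

The levels of the left factors $a[z^{l-j}f]$ and $b[z^{l-j}g]$ tend to infinity with $j$, and $a_{(l+j)}b=0$ for large $j$. So the sum is finite after applying any $p_k$, and it defines a continuous operator on $\widehat X$. By density, it suffices to show that this operator kills every $\iota(u\otimes v)$.

For $r\ge1$ put

$$e_r=\big(1-(w/z)^r\big)^r\in\mathbb C[z^{-1}].$$

This function vanishes to order $r$ at $w$, and $\deg(e_r-1)=-r$. Every term of $J(f,g)$ has level at least $|a|+|b|-l-2-\deg f-\deg g$. Therefore, as $r\to\infty$,

$$J(e_rf,e_rg)-J(f,g)=J\big((e_r-1)f,\,e_rg\big)+J\big(f,\,(e_r-1)g\big)\longrightarrow0 .$$

Now fix $u\in M^1$. Take $r$ so large that $y_{(n)}u=0$ for all $n\ge r$ and all $y$ in the finite set $\{a,b\}\cup\{a_{(l+j)}b:j\ge0\}$. Every current in $J(e_rf,e_rg)$ has the form $y[\phi]$ with such a $y$ and with $\phi\in e_r\mathbb C[z^{\pm1}]$. Since $\phi$ vanishes to order at least $r$ at $w$, this current acts on $u\otimes M^2$ as $1\otimes y(\phi)$. The identity (1) in $M^2$ now gives $J(e_rf,e_rg)\,\iota(u\otimes v)=0$. Let $r\to\infty$. ∎

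**Proposition 3.** *There is a module $W\in\mathcal C_1(V)$ with $\overline W=\widehat X$ and $a_{(n)}=a[z^n]$. The pair $(W,\iota)$ is a $P(w)$-tensor product of $M^1$ and $M^2$.*

*Proof.* **The module.** The current $L=\omega[z]$ has level $0$, so it acts on each $X/X_k$. By (2),

$$
[L,a[z^n]]=(|a|-1-n)\,a[z^n]. \tag{8}
$$

Let $\Sigma$ be the finite set of eigenvalues of $L$ on $X/X_1$. Replacing each function in a product of currents by its leading term at $\infty$ changes the product only by terms of higher level. Hence $X_k/X_{k+1}$ is spanned by the images of $X/X_1$ under products $P$ of currents $a[z^n]$ of total level $k$. By (8), $LP=P(L+k)$. So the eigenvalues of $L$ on $X_k/X_{k+1}$ lie in $\Sigma+k$.

It follows that, for fixed $h$, the generalized eigenspaces $(X/X_k)_{[h]}$ stabilize as $k\to\infty$. Their limit $W_{[h]}$ is finite-dimensional, and it is zero unless $h\in\Sigma+\mathbb Z_{\ge0}$. Taking the limit of the decompositions $X/X_k=\prod_h(X/X_k)_{[h]}$ gives

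$$\widehat X=\prod_hW_{[h]}$$

as topological vector spaces. Here $W_{[h]}$ is the generalized $h$-eigenspace of $L$ on $\widehat X$.

Put $W=\bigoplus_hW_{[h]}$. By (8), $a_{(n)}W_{[h]}\subseteq W_{[h+|a|-1-n]}$, which is zero for large $n$. The vacuum axiom is in (2), and the Jacobi identity is Lemma 2. So $W$ is a module, with $L(0)=L$. Equation (7) says that $\iota:X\to\overline W$ is a $P(w)$-intertwining map.

**Cofiniteness.** For $a\in V_+$ and $j\ge0$, the mode $a_{(-1-j)}=(L(-1)^ja)_{(-1)}/j!$ maps $W$ into $C_1(W)$. Let $Q$ be the sum of finitely many weight spaces of $W/C_1(W)$. The continuous projection $\overline W\to Q$ maps the dense subspace $\iota(X)$ onto $Q$. By (7), it kills the images of the currents in (6), so it maps $\iota(T)$ onto $Q$. Thus $\dim W/C_1(W)\le\dim T$.

**Universality.** Let $F:X\to\overline N$ be an intertwining map, and let $h_0$ be a lower bound for the real parts of the weights of $N$. Iterating (3) shows that $F(X_k)$ has components only in weights $h$ with $\operatorname{Re}h\ge h_0+k$. So each weight component of $F$ factors through some $X/X_k$. Hence $F=\widehat F\iota$ for a continuous map $\widehat F:\overline W\to\overline N$.

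By (3) and density, $\widehat F$ commutes with all modes, including $L(0)$. It therefore restricts to a module map $g:W\to N$, and $\bar g=\widehat F$ by continuity. The map $g$ is unique because $\iota(X)$ is dense. ∎

## 4. Proof of the theorem

**(A)** By Proposition 3 we may take $M^1\boxtimes_wM^2=W$ and $u\boxtimes_wv=\iota(u\otimes v)$. The map $q\iota:X\to\mathsf B(W)$ is onto, because $\iota(X)$ is dense.

We claim that its kernel is $X_1$. By (7), a current of positive level acts on $\overline W$ as a convergent sum of weight-raising modes. So $q\iota$ kills $X_1$, by (5). Conversely, $p_1:\overline W\to X/X_1$ is continuous and kills $W^+$, so it factors through $q$. Hence $\ker(q\iota)\subseteq\ker(p_1\iota)=X_1$.

Thus $\eta_w$ is well defined and bijective. It carries $a[z^{|a|-1}]$ to $o(a)$. So these currents define an $A(V)$-action on $M^1\odot_wM^2$, and $\eta_w$ is $A(V)$-linear.

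For module maps $g_1,g_2$, the map $g_1\otimes g_2$ commutes with currents, and by definition $\overline{g_1\boxtimes_wg_2}\,(u\boxtimes_wv)=g_1u\boxtimes_wg_2v$. Applying $q$ gives naturality.

**(B)** Let $w=1$, and define $s_\pm:M^2\otimes M^1\to M^1\otimes M^2$ by

$$s_\pm(v\otimes u)=e^{\pm\pi iL(0)}u\otimes e^{\pm\pi iL(0)}v .$$

Conjugation by $e^{\pm\pi iL(0)}$ multiplies $a_{(n)}$ by $(-1)^{|a|-1-n}$. So it sends $a(\phi(t))$ to $(-1)^{|a|-1}a(\phi(-t))$. For $f\in\mathcal O$ put $f^*(z)=f(1-z)$. Then $f^*(1+t)=f(-t)$ and $f^*(t)=f(1-t)$, which gives

$$s_\pm\circ a[f]=(-1)^{|a|-1}\,a[f^*]\circ s_\pm .$$

Since $\deg f^*=\deg f$, the map $s_\pm$ descends to $M^2\odot M^1\to M^1\odot M^2$.

For $f=z^{|a|-1}$ we have $(-1)^{|a|-1}f^*=(z-1)^{|a|-1}$. This differs from $f$ by a function of smaller degree, whose current acts as zero on the quotient. So the induced map is $A(V)$-linear. It is natural, and its inverse is the map $s_\mp$ in the opposite direction.

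Finally, $R_\pm=e^{\mp\pi i[\omega]}s_\pm$. The exponential is a natural automorphism of finite-dimensional $A(V)$-modules, because $[\omega]$ is central. All assertions of (B) follow.

**(C)** Apply $q$ to (4), using $q\,e^{L(-1)}=q$ and $q\,e^{\pi iL(0)}=e^{\pi i[\omega]}q$. This gives

$$\mathsf B(c)\,\eta_1(u\odot v)=e^{\pi i[\omega]}\,\eta_1\big(e^{-\pi iL(0)}v\odot e^{-\pi iL(0)}u\big)=\eta_1R_-^{M^1,M^2}(u\odot v).\qquad∎$$

## 5. The semisimple case

We use the following standard facts [Zhu, DLM].

* An irreducible module has the form $N=\bigoplus_{n\ge0}N(n)$ with $N(n)=N_{[h+n]}$. The space $\Omega(N)=N(0)$ is an irreducible $A(V)$-module, and it determines $N$ up to isomorphism.
* The generalized Verma module $\Phi(S)$ is $\mathbb Z_{\ge0}$-graded and is generated by its degree-zero part $S$.

In both cases the module is generated in degree zero. The Poincaré–Birkhoff–Witt theorem for the Lie algebra of modes then gives $N^+=\bigoplus_{n>0}N(n)$.

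**Corollary 4** (Theorems A and B of [CL], without (H2)). *If $\mathcal C_1(V)$ is semisimple, the theorem holds with $\Omega$ in place of $\mathsf B$ and with the projection onto the bottom degree in place of $q$.*

*Proof.* Each $N\in\mathcal C_1(V)$ is a direct sum of irreducible modules. The sum is finite, because each summand contributes to the finite-dimensional space $\mathsf B(N)$. By the facts above, $N=\Omega(N)\oplus N^+$, and $N^+$ is the part of positive degree. So the natural $A(V)$-linear map $\Omega(N)\to\mathsf B(N)$ is an isomorphism, and it identifies $q$ with the projection onto the bottom degree. ∎

The categorical consequence drawn in [CL] is now formal. Here only, as in [CL], we use Huang's theorem that $\mathcal C_1(V)$ is a braided tensor category with product $\boxtimes$, braiding $c$ and twist $e^{2\pi iL(0)}$ [H, Theorem 1.2].

**Corollary 5.** *Under (H1) and (H2), finite-dimensional $A(V)$-modules form a braided tensor category with product $\Phi(S_1)\odot\Phi(S_2)$, braiding $R_-$ and twist $e^{2\pi i[\omega]}$. The functor $\Phi$ is a braided tensor equivalence from this category to $\mathcal C_1(V)$.*

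*Proof.* By semisimplicity, the first fact above and Schur's lemma, the functor $\mathsf B\cong\Omega$ is fully faithful on $\mathcal C_1(V)$. By the second fact, $\mathsf B(\Phi(S))=S$ naturally. So (H2) makes $\mathsf B$ an equivalence with quasi-inverse $\Phi$. Transport Huang's structure along this equivalence, using $\eta_1$ to identify the products. By (C) the transported braiding is $R_-$. The twist is as stated because $L(0)$ acts on $\mathsf B(N)$ as $[\omega]$. ∎

**Remarks.**

1. Corollary 4 covers cases that [CL] excludes. The Virasoro algebra at central charge $13-6(t+t^{-1})$ with $t\notin\mathbb Q$ satisfies (H1) by [CJORY], but it fails (H2), as noted in [CL].

2. Without (H1), one cannot in general replace $\mathsf B$ by $\Omega$. Let $V$ be the universal affine algebra $V^k(\mathfrak{sl}_2)$ with $k\in\mathbb Z_{>0}$. Then $V\boxtimes V\cong V$, so $V\odot V\cong\mathsf B(V)=\mathbb C$. But $\Omega(V)$ contains both $\mathbf 1$ and the singular vector $e_{(-1)}^{k+1}\mathbf 1$.

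## References

[CJORY] T. Creutzig, C. Jiang, F. Orosz Hunziker, D. Ridout, J. Yang, *Tensor categories arising from the Virasoro algebra*, Adv. Math. 380 (2021).

[CL] Z. Cui, J. Liu, *Restricted conformal blocks and the braiding on Zhu algebra modules*, arXiv:2610.41605.

[DLM] C. Dong, H. Li, G. Mason, *Twisted representations of vertex operator algebras*, Math. Ann. 310 (1998).

[FHL] I. Frenkel, Y.-Z. Huang, J. Lepowsky, *On axiomatic approaches to vertex operator algebras and modules*, Mem. Amer. Math. Soc. 104 (1993).

[GLZ] X. Gao, J. Liu, Y. Zhu, *Twisted restricted conformal blocks of vertex operator algebras II*.

[GZ] B. Gui, H. Zhang, *Analytic conformal blocks of $C_2$-cofinite vertex operator algebras I: propagation and dual fusion products*, arXiv:2305.10180.

[H] Y.-Z. Huang, *$C_1$-cofiniteness and vertex tensor categories*, arXiv:2509.20737.

[HLZ] Y.-Z. Huang, J. Lepowsky, L. Zhang, *Logarithmic tensor category theory*, Parts III, IV, VIII, arXiv:1012.4197, 1012.4198, 1110.1931.

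[KL] D. Kazhdan, G. Lusztig, *Tensor structures arising from affine Lie algebras I, II*, J. Amer. Math. Soc. 6 (1993).

[L] J. Liu, *One-point restricted conformal blocks and the fusion tensor product*, arXiv:2411.06313.

[Li] H. Li, *Regular representations and Huang–Lepowsky's tensor functors for vertex operator algebras*, arXiv:math/0103090.

[M] M. Miyamoto, *$C_1$-cofiniteness and fusion products of vertex operator algebras*, arXiv:1305.3008.

[N] W. Nahm, *Quasi-rational fusion products*, Int. J. Mod. Phys. B 8 (1994).

[TW] A. Tsuchiya, S. Wood, *The tensor structure on the representation category of the $\mathcal W_p$ triplet algebra*, arXiv:1201.0419.

[Zha] L. Zhang, *Vertex tensor category structure on a category of Kazhdan–Lusztig*, New York J. Math. 14 (2008), 261–284.

[Zhu] Y. Zhu, *Modular invariance of characters of vertex operator algebras*, J. Amer. Math. Soc. 9 (1996).
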